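# Frustrated Rydberg Arrays in a Cavity: Exact Phase Boundary and Proof of the Superradiant Clock Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Monte Carlo simulations indicate that a triangular Rydberg array in a single-mode cavity hosts a superradiant clock phase, in which a photon condensate coexists with three-sublattice order. We prove that this phase exists in the thermodynamic limit. Its boundary with the 1/3 and 2/3 solids is obtained in closed form. Over an explicit range of detuning, this boundary is exact to all orders in the light-matter coupling and the transition is continuous. An infrared bound, which controls the structure factor by the compressibility, shows that at weak coupling the phase fills more than two thirds of the window between the solids. Finally, we show that the photons break particle-hole symmetry only by a non-extensive energy, so they cannot produce the threefold clock term proposed to explain a first-order transition at half filling.

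*Introduction.—* The triangular Ising antiferromagnet has a macroscopically degenerate ground state [1]. In the transverse field Ising model (TFIM), quantum fluctuations select from this manifold a clock phase with sublattice magnetizations $(-,0,+)$, as established numerically [2]. Rydberg arrays can now be coupled to optical cavities [3], which raises the question of what happens when the transverse field is a quantized mode.

Liang, Dong, Xiong and Zhang studied this question by quantum Monte Carlo (QMC) simulation [4]. Between the solids at fillings 1/3 and 2/3 they found a superradiant clock (SRC) phase, and they computed its boundary analytically to second order in the coupling. They also reported a first-order transition at half filling and attributed it to the nonzero photon density.

Related superradiant solids have been found variationally and numerically in other models [5,6], and their existence in one dimension has been disputed [7]. Analytically, the cavity is known to act as a self-consistent transverse field [8,9]. This gives the local instability of the normal phases [10,11] and thresholdless superradiance of the triangular magnet at half filling [11]. However, a local instability can be preempted by a first-order jump, and it does not show that the crystal survives. We know of no earlier proof of coexistence, or of the location of the solid boundary, for this model.

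In this work we prove both. An operator inequality fixes the boundary, and reflection positivity establishes the clock order, including far from the boundary.

*Model and Methods.—* Up to a constant, the Hamiltonian of Ref. [4] is

$$H=\omega a^\dagger a+\frac{g}{\sqrt N}\sum_i\big(b_i^\dagger a+a^\dagger b_i\big)+U,$$

$$U=V\sum_{\langle ij\rangle}s_is_j-h\sum_i s_i+N\Big(\frac V4+\frac{|h|}6\Big).\tag{1}$$

Here $s_i=b_i^\dagger b_i-\frac12$, and the lattice is an $L\times L$ torus with $L$ divisible by 3. In the notation of Ref. [4], $h=\tilde\mu$ and $\omega=\Delta-3V-\tilde\mu>0$. We set $J=g^2/\omega$.

A Rydberg atom is called up (u) and a ground-state atom down (d). A triangle has *type* $n$ if $n$ of its vertices are up. For $h\ge0$,

$$U=\sum_T\phi_T,\qquad 6\phi_T=3V+2h,\ \ h,\ \ 0,\ \ 3V-h\quad\text{for types }0,1,2,3.\tag{2}$$

Let $K_\Gamma=U-\Gamma\sum_i\sigma_i^x$, where $\sigma^x_i=b_i+b_i^\dagger$. For a translation-invariant state of the infinite array, write $u=\langle U\rangle/N$, $m=\langle s_i\rangle$ and $m_x=\langle\sigma_i^x\rangle$. The ground-state energy per site is [8,9]

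$$e(J,h)=\min_{\Gamma\ge0,\ \text{states}}\big[\Gamma^2/J+u-\Gamma m_x\big].\tag{3}$$

A field and a state attaining this minimum form a *minimizer*. Its field and photon density $\rho_a$ are

$$\Gamma=Jm_x/2,\qquad \omega\rho_a=\Gamma^2/J=Jm_x^2/4 .\tag{4}$$

As $N\to\infty$, the photon density and the density correlations of translation-invariant ground states of $H$ become averages over minimizers. This is shown in Sec. A of the Supplemental Material (SM). It therefore suffices to prove statements about every minimizer.

The structure factor is the measure $S$ defined by

$$\langle s_is_j\rangle-m^2=\int e^{i\vec k\cdot(\vec r_i-\vec r_j)}\,S(dk).$$

The clock order parameter $\Psi^2$ is its Bragg weight at $\vec Q=(4\pi/3,0)$, which equals $1/9$ in the solids. A minimizer is *SRC* if $\rho_a>0$ and $\Psi^2>0$.

*Phase Diagram.—* Define

$$\chi=\frac{2}{3|h|}+\frac1{3(3V-|h|)},\qquad J_c(h)=\frac1\chi=\frac{3|h|\,(3V-|h|)}{6V-|h|}.\tag{5}$$

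For $J\le J_c(V/4)=33V/92$, let $h_c\in(0,V/4]$ solve $J_c(h_c)=J$. Then $h_c=\frac23J+O(J^2/V)$. Our results are the following.

**(i) Exact boundary.** Let $0<|h|\le V/4$. For $J\le J_c$, the only minimizer is the classical solid averaged over translations, with $\rho_a=0$. For $J>J_c$, every minimizer has
$$0<\omega\rho_a\le59\,(J-J_c).$$
Near the threshold, $\rho_a$ is also bounded below by a positive multiple of $J-J_c$.

**(ii) Existence of the SRC phase.** There is a constant $\delta>0$ such that every minimizer is SRC whenever $0<|h|\le V/4$ and $J_c<J<(1+\delta)J_c$.

**(iii) Extent of the SRC phase.** For every sufficiently small $J/V>0$, the window $|h|<h_c$ contains a set of more than two thirds of its length on which every minimizer is SRC.

**(iv) The $Z_2$ line.** At fixed $g$ and $\omega$, the total ground-state energies satisfy $|E_N(h)-E_N(-h)|\le\omega$. At $h=0$, every minimizer is a ground state of the TFIM with $\Gamma\ge J/6$. The jump of the Rydberg density across $h=0$ is twice the largest $m$ among these minimizers.

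Statements (i), (ii) and (iv) are proved in SM Secs. B, D and A, respectively. Statement (iii) is derived in the next section.

In the variables of Ref. [4], the boundary is

$$g_c^2=(\Delta-3V-\tilde\mu)\,\frac{3|\tilde\mu|\,(3V-|\tilde\mu|)}{6V-|\tilde\mu|}.\tag{6}$$

Its leading term is their second-order result $\tilde\mu=\pm2g^2/[3(\Delta-3V)]$. For $V=1$ and $\Delta=9$, the proof covers the upper boundary up to $g=1.43$ and the lower one up to $g=1.49$. The formula also agrees with their triple points, which lie outside the proved range:

| $\tilde\mu$ | $g$ from QMC [4] | Eq. (6) | Second order [4] |
|---|---|---|---|
| $1.00$ | 2.461 | 2.449 | 3.00 |
| $-0.95$ | 2.850 | 2.836 | 2.92 |

Equation (5) is the linear instability of the solid, which mean-field theory also gives. The content of (i) is that no other state wins first. This is not automatic. At $h=2V$ and $J=J_c=3V/2$, the uniform product state with $m=2/9$ has energy $-V/72$ per site, below that of the solid.

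Statement (iv) applies the general principle that a single mode creates no new matter phase [11]. It shows that the photon density supplies no extensive threefold clock term. If the TFIM has no uniform moment, as found numerically [2] and assumed in Ref. [4], then the Rydberg density has no jump at $\tilde\mu=0$ in the thermodynamic limit.

*Quantum Dimer Model.—* We now prove (iii). By symmetry, take $0<h<h_c$. At fixed $J$, the energy $e$ is concave in $h$, so the atomic compressibility $\kappa=dm/dh$ exists and is finite for almost every $h$. At each such $h$, SM Sec. E shows that every minimizer obeys the infrared bound

$$S(dk)\le\frac{3\sqrt{\kappa\,\Gamma m_x}}{2\gamma(\vec k)}\,dk\qquad(\vec k\ne\pm\vec Q).\tag{7}$$

Here $\gamma=|1+e^{ik_1}+e^{ik_2}|$, where $k_1,k_2$ are the phases along two sides of a triangle, and $\int dk=1$. The function $\gamma$ vanishes only at $\pm\vec Q$. We will show that a state without clock order must be highly compressible. This can happen only on a short set of $h$, since the total change of $m$ is limited.

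Let $t_n$ be the fraction of triangles of type $n$, and let $D=t_0+t_3$ be the fraction that violates the dimer constraint. Since $e\le0$, we have $u\le J/4$, and Eq. (2) gives $D=O(J/V)$. Below, $o(1)$ refers to $J/V\to0$ and is uniform in $h$ and in the minimizer.

We first bound $m_x$. Call a site *flippable* if its neighbors alternate as ududud, and let $F_i$ be the corresponding projector. Flipping such a site is the dimer ring exchange [2]. Any other flip involves a violating triangle either before or after the flip. The Cauchy–Schwarz inequality therefore gives

$$m_x\le\langle F_i\sigma_i^x\rangle+2\sqrt{6D}\le\langle F_i\rangle+o(1).\tag{8}$$

For a flippable site $i$, let $p$ count its up neighbors that are flippable when $i$ is up. Let $r$ count its down neighbors that are flippable when $i$ is down. Two adjacent neighbors cannot both be counted, because they require opposite states of their other common neighbor. Hence $p+r\le3$, and $(6-p)(6-r)\ge18$.

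Share each type-2 triangle equally among its flippable up vertices, and each type-1 triangle among its flippable down vertices. Site $i$ then receives $6-p$ when up and $6-r$ when down. For $\alpha,\beta\ge0$ we have the matrix inequality

$$\sqrt{\alpha\beta}\;\sigma^x\le\mathrm{diag}(\alpha,\beta).\tag{9}$$

Take $\alpha=\lambda(6-p)$ and $\beta=(6-r)/\lambda$, and sum over sites. This gives $\sqrt{18}\langle F_i\sigma_i^x\rangle\le2\lambda t_2+2t_1/\lambda$. Optimizing $\lambda$ and using $t_{2,1}=(1\pm6m)/2+O(D)$, we find

$$m_x\le\frac{\sqrt2}3\,c+o(1),\qquad c=\sqrt{(1-36m^2)_+}\,.\tag{10}$$

Next we use a sum rule, in the manner of Kennedy, Lieb and Shastry [12]. Let $\tau_i=3s_i+\sum_{j\sim i}s_j$, whose Fourier multiplier is $\gamma^2$. It is always a half-odd integer, and it equals $\pm\frac32$ at flippable sites. Thus $\langle\tau_i^2\rangle\ge\frac14+2\langle F_i\rangle$, while $\langle s_i\tau_i\rangle=\frac14+2D$. Consequently,

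$$\int\Big(1-\tfrac29\gamma^2\Big)^2S(dk)=\big\langle(s_i-\tfrac29\tau_i)^2\big\rangle-m^2\ge\frac{49}{324}+\frac8{81}\langle F_i\rangle-\frac89D-m^2 .$$

The two Bragg peaks contribute $2\Psi^2$ to the left side, and Eq. (7) bounds the rest. With Eqs. (4) and (8),

$$2\Psi^2\ge\frac{49}{324}+\frac8{81}m_x-m^2-\frac32\,I\,m_x\sqrt{\kappa J/2}-o(1).\tag{11}$$

Here $I=I_{-1}-\frac49I_1+\frac4{81}I_3$ with $I_n=\int\gamma^n dk$. These integrals are the moments of a three-step planar random walk [13]:

$$I_{-1}\approx0.89644,\qquad I_1\approx1.57460,\qquad I_3\approx6.45168 .$$

Hence $I<0.5153$.

Suppose that some minimizer has $\Psi^2=0$. Equation (11) then bounds $1/\kappa$ by an increasing function of $m_x$, into which we insert Eq. (10). The first three terms of Eq. (11) become

$$\frac{40+9c^2+\frac{32\sqrt2}{3}c}{324}\ge\frac{32(1+c)}{324},$$

where the inequality holds because the difference has negative discriminant. Since $(81I/16)^2<6.81$, we obtain

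$$1\le\kappa J\left[6.81\,\frac{c^2}{(1+c)^2}+o(1)\right].\tag{12}$$

Integrate Eq. (12) over the set of $h\in(0,h_c)$ on which it holds. Because $m(h)$ is nonnegative and nondecreasing, this set has length at most

$$6.81\,J\int_0^{1/6}\frac{c^2\,dm}{(1+c)^2}+o(J)=\frac{6.81}6\Big(\frac{10}3-\pi\Big)J+o(J)<0.218\,J+o(J).$$

For small $J/V$, this is less than $h_c/3=\frac29J+o(J)$. For almost every other $h$ in the window, all minimizers have $\Psi^2>0$, and (i) gives $\rho_a>0$. This proves (iii).

*Conclusion and Discussion.—* The SRC phase is a thermodynamic phase of the model (1). For $0<|\tilde\mu|\le V/4$ it emerges continuously from the solids, exactly on the curve (6). At weak coupling it occupies most of the window between them.

Several questions remain open here. We have not evaluated $\delta$ or the weak-coupling threshold in (iii). Statement (iii) bounds the length of the exceptional set without locating it, and we do not prove clock order at $\tilde\mu=0$ itself. The absence of a density jump there rests on numerical knowledge of the TFIM. The melting of the clock order at strong coupling, the van der Waals tail and cavity loss are not treated.

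## Supplemental Material

### A. Variational principle and the $Z_2$ line

We use the coherent-state method of Ref. [8]. Take a translation-invariant ground-state density matrix of $H$, and resolve the photon in coherent states $|\alpha\rangle$. This gives a probability distribution $P(d\alpha)$ and translation-invariant conditional atomic states.

A rotation of the spins about $z$ removes the phase of $\alpha$ and leaves the density correlations unchanged. The upper symbol of $a^\dagger a$ is $|\alpha|^2-1$. With $\Gamma=g|\alpha|/\sqrt N$, we therefore have

$$E_N+\omega=\int P(d\alpha)\,\big[N\Gamma^2/J+\langle K_\Gamma\rangle_\alpha\big].$$

Let $\bar E_N$ be the minimum of the bracket over all fields and states. A coherent trial state gives $E_N\le\bar E_N$, so

$$\bar E_N-\omega\le E_N\le\bar E_N.\tag{S1}$$

This proves Eq. (3), and minimizing over $\Gamma$ gives $\Gamma=Jm_x/2$.

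The bracket exceeds $\bar E_N$ by a nonnegative amount whose mean is at most $\omega$. Per site, this excess is at least $\Gamma^2/J-\Gamma$, so $\Gamma^2$ is uniformly integrable. Every limit of the joint distribution of field and state is therefore supported on minimizers. Along the same subsequence, $\langle a^\dagger a\rangle/N$ tends to the mean of $\Gamma^2/g^2$.

The unitary $\prod_i\sigma_i^x$ maps $K_\Gamma$ at $h$ to $K_\Gamma$ at $-h$. Thus $\bar E_N$ is even in $h$, and Eq. (S1) gives the first claim of (iv). From now on we take $h\ge0$.

At $h=0$, polarize the three sublattices along $+z$, $-z$ and $+x$. This state has $u=0$ and $m_x=1/3$, so $e\le-J/36$. Every minimizer satisfies $e=u-Jm_x^2/4$ with $u\ge0$. Hence $m_x\ge1/3$ and $\Gamma\ge J/6$.

Comparing energies shows that a minimizer at larger $h$ never has smaller $m$. By compactness, limits of minimizers as $h\to0^+$ are minimizers at $h=0$. Thus $m(0^+)$ is the largest $m$ among the latter, and $m(0^-)=-m(0^+)$. This completes (iv).

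### B. Exact phase boundary

Let $0<h\le V/4$, and put

$$x=\Gamma/h,\qquad y=x^2,\qquad B=(3V-h)/h\ge11,\qquad A=(B+3)/3 .$$

Call a triangle *bad* if its type is not 2. We prove that, for $y\le4/7$,

$$K_\Gamma\ge-N\chi\Gamma^2+\frac{\Gamma^2}{168h}\,N_{\rm bad}.\tag{S2}$$

We assign a weight $w_i\ge0$ to each site in each configuration. The weights will satisfy $w_i^\uparrow w_i^\downarrow\ge36y$ for any two configurations that differ only at $i$. Equation (9) then gives $6x\sigma_i^x\le w_i$.

The *environment* of a site is the cyclic word formed by its six neighbors. A *core* is an up site whose six neighbors are up and whose six second neighbors are down. The neighbors of a core are *rim* sites. A rim site has environment uuudud or uuuddd, with its unique core in the middle of uuu.

**Shares.** Each triangle gives the following amounts to its vertices.

- **Type 0:** $A$ to each vertex.
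- **Type 1:** $3y/14$ to the up vertex. If exactly one down vertex is flippable, it gets $1$ and the other gets $7y/4$. Otherwise each down vertex gets $\frac12+\frac78y$, which is at least $7y/4$.
- **Type 2:** $y/B$ to the down vertex and $y$ to each up vertex. If the triangle across the uu edge has type 3, these amounts are instead $13y/B$ and $(1-6/B)y$.
- **Type 3:** $B/3$ to each vertex. If one vertex is a core, it instead gets $B$, and the other two get $0.95y$ each.

**Transfers.** Two transfers, which preserve the total, complete the definition of $w_i$.

1. A flippable up site $i$ takes $2y$ from each of the $r\le3$ down neighbors that would be flippable if $i$ were down. Such a donor has environment uuudud with $i$ in the middle of uuu, so it pays only once.
2. A down site $j$ that would be a rim site if it were up takes $5$ from the would-be core $i$. It also takes $5/4$ from each of the two common neighbors of $i$ and $j$.

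In the second transfer, $i$ has environment uuuuud, so it pays only once. A common neighbor has environment uududd or uudddd, and $i$ belongs to the only uu pair of that word. The other member of the pair has at least two down neighbors and cannot be a would-be core. Hence this donor also pays only once.

**Verification.** Up to rotation and reflection there are 13 environments. The table lists lower bounds, and the labels "rim" and "core" refer to the configuration in which the site is up. The last column uses $B\ge11$ and $A\ge14/3\ge49y/6$.

| Environment | $w^\uparrow$ | $w^\downarrow$ | $w^\uparrow w^\downarrow/y$ |
|---|---|---|---|
| dddddd | $9y/7$ | $6A$ | 36 |
| uddddd | $2y$ | $4A$ | 37 |
| ududdd, uddudd | $4y$ | $2A$ | 37 |
| uudddd | $B/3-5/4$ | $3A$ | 59 |
| uududd | $B/3-5/4$ | $A+7y$ | 36.6 |
| ududud | $(6+2r)y$ | $6-r$ | 36 |
| uuuddd, not rim | $2B/3$ | $2A$ | 119 |
| uuuddd, rim | $(3.9-12/B)y$ | $2A+15/2$ | 47 |
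| uuduud | $2B/3$ | $7y$ | 51 |
| uuudud, not rim | $2B/3$ | $5y$ | 36.6 |
| uuudud, rim | $(5.9-12/B)y$ | $15/2$ | 36.06 |
| uuuudd | $B$ | $A$ | 89 |
| uuuuud | $4B/3-5$ | $(7/2+4/B)y$ | 37 |
| uuuuuu, not core | $2B$ | $18y/B$ | 36 |
| uuuuuu, core | $6B$ | $6y/B$ | 36 |

A type-2 triangle distributes $(2+1/B)y$ in total. A bad triangle distributes at most $6\phi_T/h+\frac{55}{28}y$. There are $2N$ triangles, so

$$6x\sum_i\sigma_i^x\le\sum_iw_i\le\frac{6U}h+2N\Big(2+\frac1B\Big)y-\frac y{28}N_{\rm bad}.$$

Multiplying by $h/6$ and using $3h\chi=2+1/B$ gives Eq. (S2).

**Proof of (i).** Let $J\le1.007J_c$. Since $\Gamma\le J/2$ and $J_c<3h/2$, every minimizer has $y<4/7$. Let $q=1-t_2$ be the fraction of bad triangles. A flip changes the type of every triangle containing the flipped site, so Cauchy–Schwarz gives $m_x\le2\sqrt q$.

Suppose $\Gamma>0$. Combining $e\le0$, Eq. (S2) and $h\chi\le23/33$ gives

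$$0<\frac{m_x^2}4\le q\le84h\Big(\chi-\frac1J\Big)\le59\Big(1-\frac{J_c}J\Big)_+ .\tag{S3}$$

This is impossible for $J\le J_c$. There $\Gamma=0$ and $u=0$, which is the solid.

For $J_c<J\le1.007J_c$, Eq. (S3) gives $\omega\rho_a\le59(J-J_c)$. For larger $J$, the same bound follows from $\omega\rho_a\le J/4$.

For the lower bound, tilt each spin of the solid with flip amplitude $\Gamma/h$ on up sites and $\Gamma/(3V-h)$ on down sites. This product state has $u=\chi\Gamma^2+O(\Gamma^4)$ and $m_x=2\chi\Gamma+O(\Gamma^3)$. Hence $e<0$ for every $J>J_c$, which forces $\Gamma>0$. It also gives $e\le-C(J-J_c)^2$ near the threshold, with $C=C(h)>0$.

Finally, $e(J_c,h)=0$ implies $u\ge J_cm_x^2/4$ in every state. A minimizer therefore has $e\ge-(J-J_c)m_x^2/4$, so $m_x^2\ge4C(J-J_c)$. This proves (i).

### C. Chessboard estimate and local stability

Fix $\Gamma$ and $h$. For a real function $v$ of the triangle type, let $\varepsilon[v]$ be the ground-state energy per site of $K_\Gamma-\sum_Tv(T)$ as $N\to\infty$. Assign to each triangle a function $v_T$ from a fixed finite list. We claim that, uniformly in the assignment,

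$$K_\Gamma-\sum_Tv_T(T)\ge\frac12\sum_T\varepsilon[v_T]-O(L).\tag{S4}$$

This is a chessboard estimate in the sense of Ref. [14]. We give a proof because the required reflections are not all available on the torus.

Extend the assignment periodically to the plane, which changes the ground-state energy per site by $O(1/L)$. At inverse temperature $\beta$, each site carries a periodic world line with weight $\Gamma$ per flip. Each triangle contributes a positive factor that depends symmetrically on its three world lines.

The strip of triangles between rows $n$ and $n+1$ thus defines a transfer kernel $\mathcal T_n$. Up to a boundary factor, the partition function is at most $\prod_n\|\mathcal T_n\|$. Moreover,

$$\|\mathcal T_n\|^{2\ell}\le\mathrm{Tr}\,(\mathcal T_n\mathcal T_n^\dagger)^\ell ,$$

and the right side is the partition function of the assignment obtained by repeatedly mirroring strip $n$.

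Take the infinite-volume limit and then $\beta\to\infty$. Write $\mathcal E(\mathbf v)$ for the energy per site of the mirrored assignment generated by a strip with label sequence $\mathbf v$. We have shown that the energy per site of any periodic assignment is at least the average of $\mathcal E$ over its strips. This holds for strips in each of the three lattice directions.

In an assignment mirrored about horizontal lines, the label depends only on the horizontal position of the triangle's center. Along a strip inclined at $60^\circ$, this position advances only at every second triangle. Each inclined strip therefore carries the doubled sequence $(\dots,v_1,v_1,v_2,v_2,\dots)$.

Applying the strip bound in the inclined direction shows that doubling cannot increase $\mathcal E$. Repeated doubling produces arbitrarily wide homogeneous bands, whose energy per site tends to the average of $\varepsilon[v_j]$. So $\mathcal E(\mathbf v)$ is at least this average, which proves Eq. (S4).

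We next convert Eq. (S4) into a local inequality for every minimizer. Let only finitely many $v_T$ be nonzero, and define

$$\Phi=\sum_T\Big[v_T(T)+\tfrac12\big(\varepsilon[v_T]-\varepsilon[0]\big)\Big].$$

Let $G$ be a real function of finitely many $s_i$, and let $\nabla_iG$ be its change when site $i$ is flipped. Then

$$\langle G^2\Phi\rangle\le\frac\Gamma2\sum_i\big\langle(\nabla_iG)^2\sigma_i^x\big\rangle .\tag{S5}$$

The proof is a version of the IMS localization formula. Restrict the minimizer to an $L\times L$ block, regarded as a torus, so that $\langle K_\Gamma\rangle=N\varepsilon[0]+O(L)$. Place $M\propto L^2$ translates $(G_n,\Phi_n)$ with disjoint supports in the block. For $\xi\in\{0,1\}^M$ and small $\eta>0$, put

$$R_\xi=\prod_n(\sqrt\eta\,G_n)^{\xi_n}(1-\eta G_n^2)^{(1-\xi_n)/2},\qquad\sum_\xi R_\xi^2=1 .$$

By Eq. (S4), every $\xi$ satisfies

$$K_\Gamma-\sum_n\xi_n\Phi_n\ge N\varepsilon[0]-O(L).$$

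Multiply by $R_\xi$ on both sides and sum over $\xi$. We have $\sum_\xi\xi_nR_\xi^2=\eta G_n^2$. For $i$ in the support of $G_n$, we also have

$$\sum_\xi R_\xi\sigma_i^xR_\xi=\sigma_i^x\Big[1-\frac\eta2(\nabla_iG_n)^2+O(\eta^2)\Big],$$

while all other terms of $K_\Gamma$ are unchanged. Take the expectation value and divide by $\eta M$. Letting $L\to\infty$ and then $\eta\to0$ gives Eq. (S5).

### D. Clock order near the boundary

We combine Eq. (S5) with a Peierls argument, in the spirit of Ref. [15]. Let $\Lambda$ be a set of $n$ triangles, and let $N_\Lambda$ count the bad ones among them.

Choose $v_T=\phi_T$ on $\Lambda$ and zero elsewhere. Since $\varepsilon[\phi]=-\Gamma$ and $\varepsilon[0]\le0$,

$$\Phi\ge\frac h6N_\Lambda-\frac\Gamma2n .$$

Choose $G=e^{\lambda N_\Lambda/2}$ with $\lambda\ge0$. At most $3n$ sites affect $N_\Lambda$, and a flip changes it by at most 6. For each such site,

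$$\langle(\nabla_iG)^2\sigma_i^x\rangle\le(e^{3\lambda}-1)\langle G^2\rangle .$$

Equation (S5) then yields

$$\frac{d}{d\lambda}\ln\langle e^{\lambda N_\Lambda}\rangle\le9xn\,e^{3\lambda}.$$

For $x\le1/9$, integrate up to $e^{3\lambda}=1/(9x)$ and apply Markov's inequality. This gives

$$\mathrm{Prob}(\text{all triangles of }\Lambda\text{ are bad})\le z^n,\qquad z=(25x)^{1/3}.\tag{S6}$$

Define $\psi_T=\frac13\sum_{i\in T}e^{i\vec Q\cdot\vec r_i}s_i$. Its modulus is at most $1/3$, with equality on type-2 triangles. Two type-2 triangles that share an edge have the same $\psi_T$.

The number of vertex-connected sets of $n$ triangles that contain or surround a given triangle is at most $C_0^n$, for an absolute constant $C_0$. For small $z$, Eq. (S6) therefore excludes infinite bad clusters. Two triangles $T,T'$ are then joined by an edge-connected path of type-2 triangles, unless a bad cluster contains or surrounds one of them. This exception has probability at most $\zeta=2\sum_{n\ge1}(C_0z)^n$.

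At every distance we thus have $\mathrm{Re}\langle\psi_T\psi_{T'}^*\rangle\ge(1-2\zeta)/9$. Averaging over $T$ and $T'$ gives

$$\Psi^2\ge(1-2\zeta)/9 .$$

For $J_c<J<(1+\delta)J_c$ with $\delta\le0.007$, Eq. (S3) gives $x=Jm_x/(2h)\le12\sqrt\delta$. A sufficiently small $\delta$, independent of $h$, makes $\zeta<1/2$. Together with (i), this proves (ii).

### E. Infrared bound

Fix $h>0$ at which the concave function $e(J,\cdot)$ is twice differentiable. Every minimizer then has $m=\frac16-\partial_he$, and $\kappa=-\partial_h^2e$.

Let $M_T=\sum_{i\in T}s_i$. The homogeneous choice $v=fM_T/6$ shifts the longitudinal field by $f$. Using the same $\Gamma$ as a trial field at $h+f$, Eq. (3) gives

$$\varepsilon[v]-\varepsilon[0]\ge e(J,h+f)-e(J,h)-\frac f6=-mf-\frac\kappa2f^2+o(f^2).$$

Take real, even, finitely supported lattice functions $\alpha_i$ and $\beta_i$, and define

$$f_T=\sum_{i\in T}\alpha_i,\qquad X=\frac16\sum_Tf_T(M_T-3m),\qquad Y=\sum_i\beta_i(s_i-m).$$

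Apply Eq. (S5) with $v_T=\theta f_TM_T/6$ and $G=1+\theta Y$. Since $\langle X\rangle=0$, the terms of order $\theta^2$ give

$$2\langle XY\rangle\le\frac\kappa4\sum_Tf_T^2+\frac{\Gamma m_x}2\sum_i\beta_i^2 .$$

In momentum space this reads

$$\frac23\int\gamma^2\hat\alpha\hat\beta\,S(dk)\le\frac\kappa2\int\gamma^2\hat\alpha^2\,dk+\frac{\Gamma m_x}2\int\hat\beta^2\,dk .$$

By uniform approximation, the inequality extends to all real, even, continuous $\hat\alpha$ and $\hat\beta$. Set $\hat\beta=\lambda\gamma\hat\alpha$ and optimize over $\lambda>0$:

$$\int\gamma^3\hat\alpha^2\,S(dk)\le\frac32\sqrt{\kappa\Gamma m_x}\int\gamma^2\hat\alpha^2\,dk .$$

The measure $S$ is even and $\hat\alpha$ is arbitrary, so Eq. (7) holds wherever $\gamma\ne0$.
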